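\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4,theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
{\theorembodyfont{\rm}\newtheorem{example}[theo]{Example}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sN}{{\mathbb N}}
\newcommand{\sP}{{\mathbb P}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\proof}{\noindent{\bf Proof.} }
\begin{document}
\title{A Szeg\"o limit theorem for non-normal band operators with
almost periodic diagonals}
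\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirschman's theorem gives the limiting eigenvalue distribution of banded
Toeplitz matrices, normal or not. We prove the corresponding theorem for
band operators of arbitrary width whose diagonals are almost periodic or,
more generally, stationary. If the outer diagonals are log-integrable and the
dynamics is totally ergodic, then almost surely, along a set of matrix sizes
of density one, the eigenvalues are distributed according to the Laplacian of
a sum of Lyapunov exponents. No independence, smoothness, Diophantine
condition or Lyapunov gap is assumed. Examples show that the exceptional
sizes do occur, and that ergodicity alone is not enough.
\end{abstract}

\section{Introduction}

This paper is concerned with the eigenvalues of large finite sections of band
operators which need not be self-adjoint or normal. We begin by fixing the
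notation and by recalling what happens when the diagonals are constant.

\paragraph{Sections and eigenvalues.}
Let $P_n$ be the orthogonal projection of $l^2(\sZ)$ onto the sequences
supported in $\{0,\dots,n-1\}$. The finite section $P_nAP_n$ of an operator
$A$ is regarded as an $n\times n$ matrix. For such a matrix $B$, with
eigenvalues $\lambda_1(B),\dots,\lambda_n(B)$, let $\mu(B)$ be the probability
measure that puts mass $1/n$ at each $\lambda_i(B)$. We write $\Delta$ for the
distributional Laplacian on $\sC$.

\paragraph{Stationary band operators.}
Fix integers $p,q\ge1$ and put $d:=p+q$. Let $\tau$ be an invertible measure
preserving map of a standard probability space $(\Omega,\sP)$, and let
$a_{-q},\dots,a_p\in L^\infty(\Omega)$ be complex-valued. We consider the
operators
\begin{equation}\label{eA}
(A(\omega)\psi)_n:=\sum_{s=-q}^p a_s(\tau^n\omega)\,\psi_{n+s}
\end{equation}
and their sections $A_n(\omega):=P_nA(\omega)P_n$. Our standing hypotheses are
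the following.
\begin{itemize}
\item[(A1)] The functions $\log|a_p|$ and $\log|a_{-q}|$ are integrable.
\item[(A2)] The map $\tau^{pq}$ is ergodic.
\end{itemize}
Every band operator $A$ with almost periodic diagonals is of the form
(\ref{eA}). In that case $\Omega$ is the hull, $\sP$ is Haar measure, and the
$A(\omega)$ are the limit operators of $A$.

The {\em transfer matrix} $M(\omega,\lambda)$ sends the values
$(\psi_{-q},\dots,\psi_{p-1})$ of a solution of $A(\omega)\psi=\lambda\psi$ to
$(\psi_{-q+1},\dots,\psi_p)$. Both $M$ and $M^{-1}$ are polynomials in
$\lambda$. Let $\chi_1(\lambda)\ge\dots\ge\chi_d(\lambda)$ be the Lyapunov
exponents of the products
$M_n(\omega,\lambda):=M(\tau^{n-1}\omega,\lambda)\cdots M(\omega,\lambda)$.
They are finite by (A1). Put
\begin{equation}\label{eu}
\Lambda(\lambda):=\chi_1(\lambda)+\dots+\chi_p(\lambda),\qquad
u(\lambda):=\Lambda(\lambda)+\int_\Omega\log|a_p|\,d\sP .
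\end{equation}

\paragraph{Szeg\"o theorems for band matrices.}
By Szeg\"o's first limit theorem, the eigenvalues of self-adjoint Toeplitz
matrices are distributed like the values of the symbol. Without
self-adjointness this remains true for holomorphic test functions, but these
do not determine a measure in the plane. For banded Toeplitz matrices, Schmidt
and Spitzer \cite{SS} found the limiting set of the eigenvalues, and Hirschman
\cite{Hir} found their distribution.

\begin{theo}[Hirschman]\label{tH}
Let the $a_s$ be constants with $a_pa_{-q}\ne0$. Order the roots of
$\sum_s a_sz^s=\lambda$ so that $|z_1(\lambda)|\ge\dots\ge|z_d(\lambda)|$. Then
$\mu(A_n)$ converges weakly to $\frac1{2\pi}\Delta\log|a_pz_1\cdots z_p|$.
\end{theo}

Roch and Silbermann \cite{RS} carried the first limit theorem over to almost
periodic diagonals. They admit continuous test functions for normal sequences
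of matrices, and holomorphic ones in general. Strong limit theorems followed
in \cite{ERS,EZ}.

Counterparts of Theorem \ref{tH} are known in particular situations. Periodic
diagonals lead to block Toeplitz matrices, which were treated under
non-degeneracy hypotheses by Widom \cite{Wid} and Delvaux \cite{Del}; see also
\cite{KS}. For self-adjoint operators, the identification of (\ref{eu}) with
the potential of the density of states is the Thouless formula \cite{CS,HP}.
Goldsheid and Khoruzhenko \cite{GK} proved it for non-Hermitian tridiagonal
matrices with independent rows. Quasi-periodic Schr\"odinger operators with
complex potential and positive Lyapunov exponent are studied in \cite{WWYZ}.
For disordered lattices, a formula of this kind has been put forward on
physical grounds in \cite{SH}.

\paragraph{About this paper.}
We prove that (A1) and (A2) suffice. For almost every $\omega$,
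\[
\mu(A_n(\omega))\;\longrightarrow\;\frac1{2\pi}\,\Delta u
\]
as $n\to\infty$ through a set of density one (Theorem \ref{tmain}). If
$\chi_p>\chi_{p+1}$ almost everywhere in the plane, then the whole sequence
converges in probability. We know of no earlier result for general almost
periodic or stationary diagonals, even when $p=q=1$. The theorem concerns band
operators and almost every $\omega$. We claim nothing about band-dominated
operators of infinite width.

The difficulty is a lower bound for $|\det(A_n-\lambda)|$. This determinant is
a single entry of the exterior power $\ext^pM_n$, whereas the Lyapunov
exponents control only the norm. The entry can really be exponentially smaller
than the norm, for all $\lambda$ in an open set (Examples \ref{x1} and
\ref{x2}). Moreover, the Oseledets subspaces depend only measurably on
$\lambda$, so that the analytic continuation available for constant diagonals
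is lost.

We therefore treat $\lambda$ as an indeterminate. At $\lambda=\infty$ the
solutions split into $p$ growing and $q$ decaying ones. This splitting
generates a reductive group $H$ over $\sC(\lambda)$, in the way a Hodge
structure generates its Mumford--Tate group. We find an irreducible $H$-module
in the $p$th exterior power which carries the exponent $\Lambda$, occurs only
once, and is seen by both boundary conditions. A recurrence argument then shows
that the determinant can be too small only on a set of sizes of density zero.
The construction of $H$ and the argument with minuscule weights are modelled on
Serre \cite{Ser} and Deligne \cite{Dg}. The recurrence argument uses
Furstenberg's correspondence principle \cite{Fur}.

Section \ref{s2} collects the tools. Section \ref{s3} contains the algebraic
part of the proof, and Section \ref{s4} the limit theorems. Special cases and
the two examples are in Section \ref{s5}.

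\section{Preliminaries}\label{s2}

\subsection{Solutions and determinants}

Until Section \ref{s4}, $\lambda$ is an indeterminate and $k:=\sC(\lambda)$.
Let $V(\omega)$ be the space of all $\psi\in k^\sZ$ with
$A(\omega)\psi=\lambda\psi$. The {\em standard coordinates}
$\psi_{-q},\dots,\psi_{p-1}$ identify it with $k^d$, and $M(\omega)$ becomes the
shift $V(\omega)\to V(\tau\omega)$. We often suppress $\omega$, and we also
write $M$ for the maps induced on tensors.

The {\em Casoratian} $c^r_j$ is the linear form on $\ext^rV$ given by
\[
c^r_j(\psi^1\wedge\dots\wedge\psi^r):=\det\,(\psi^i_{j+l-1})_{i,l=1}^r ,
\]
and $c_j:=c^p_j$. The solutions which vanish at $j-q,\dots,j-1$ form a space of
dimension $p$. Let $e_j\in\ext^pV$ be the corresponding vector with
$c_j(e_j)=1$. The shift $M(\omega)$ carries $c_j(\omega)$ and $e_j(\omega)$ to
$c_{j-1}(\tau\omega)$ and $e_{j-1}(\tau\omega)$.

\begin{prop}\label{pdet}
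One has
$\det(A_n(\omega)-\lambda)=\pm\,c_n(e_0)\prod_{j=0}^{n-1}a_p(\tau^j\omega)$.
\end{prop}
\proof
Extend $(\psi_0,\dots,\psi_{n+p-1})$ by zero to the negative indices, and put
$f_j:=((A-\lambda)\psi)_j$ for $0\le j<n$. The map to
$(\psi_0,\dots,\psi_{p-1},f)$ is triangular, with determinant
$\prod_j a_p(\tau^j\omega)$. The map to $(f,\psi_n,\dots,\psi_{n+p-1})$ has
determinant $\det(A_n-\lambda)$. The transition from the first set of
coordinates to the second fixes $f$, and on $\{f=0\}$ it has determinant
$c_n(e_0)$. \qed

A {\em tensor space} is a $GL(V)$-submodule of some
$V^{\otimes a}\otimes(V^*)^{\otimes b}$. Elements of $\End V$ act on it as
derivations. An {\em extension} is an invertible probability preserving system
$(\tilde\Omega,\tilde\tau)$ with a factor map $\tilde\omega\mapsto\omega$ onto
$(\Omega,\tau)$. It need not be ergodic. A measurable family of subspaces
$W(\tilde\omega)$ of a tensor space is {\em equivariant} if
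$M(\omega)W(\tilde\omega)=W(\tilde\tau\tilde\omega)$. If no extension is
mentioned, then $\tilde\Omega=\Omega$.

The fields which occur below get their Borel structure from Laurent
coefficients. Each family that we construct is determined by countably many
polynomial conditions on such coefficients, or arises from such a family by
algebraic operations with finitely many outcomes. It is therefore measurable.
Statements about families are meant almost everywhere. By (A2), a measurable
map into a countably separated space is constant as soon as it is invariant
under one of $\tau$, $\tau^p$, $\tau^q$, $\tau^{pq}$.

\subsection{Facts about algebraic groups}

All fields have characteristic zero. Let $H\subseteq GL(V)$ be a connected
reductive group. Its based root datum does not depend on the choice of a Borel
subgroup and a maximal torus. We write $\ft$ for the real span of its
cocharacters. The weights of $V$ form a finite multiset in $\ft^*$ which spans
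$\ft^*$. A semisimple element of the Lie algebra with real eigenvalues has a
unique {\em dominant representative} in $\ft$.

If $H$ is defined over $k$, then the Galois group of $\bar k/k$ acts on the
based root datum through a finite quotient. This action preserves the weights
of $V$. It is compatible with the Galois action on the simple factors of $H$
and on the isotypic components of tensor spaces.

We use the following results, in which the field is algebraically closed.
\begin{itemize}
\item[(G1)] A Lie subalgebra of $\End V$ which is spanned by idempotents is the
Lie algebra of a connected algebraic group \cite[7.7]{Bor}.
\item[(G2)] If $H$ is reductive and contains the scalars, then its Lie algebra
is the annihilator of the $H$-invariant tensors in the spaces
$(\End V)^{\otimes n}$, $n\ge1$. This is \cite[Proposition 3.1(c)]{Dg}, applied
in $PGL(V)$.
\item[(G3)] Every automorphism of a connected linear algebraic group preserves
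a Borel subgroup \cite[Theorem 7.2]{St}.
\item[(G4)] Let a finite group $\Gamma$ of automorphisms of the based root
datum act on $H$, preserving a pinning. The identity component $H'$ of the
fixed group is reductive. It has a maximal torus whose cocharacters span
$\ft^\Gamma$, and its simple roots are the restrictions to $\ft^\Gamma$ of the
simple roots of $H$; see \cite[Theorem 8.2]{St}, \cite[Proposition 4.1]{Hai}.
\item[(G5)] Call a weight $w$ minuscule if $|\langle w,\beta^\vee\rangle|\le1$
for all roots $\beta$. Two minuscule weights which are congruent modulo the
root lattice are conjugate under the Weyl group \cite[VIII, \S7.3]{Bou}.
\item[(G6)] The orbit space of an algebraic action of a complex algebraic group
on a complex variety is countably separated \cite[Section 3.1]{Zim}.
\end{itemize}

\section{The solutions as functions of the spectral parameter}\label{s3}

\subsection{The splitting at infinity}

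Let $K:=\sC((1/\lambda))$. Its algebraic closure $\bar K$ is the field of
Puiseux series, and we take $\bar k\subset\bar K$. Let $|\cdot|_\infty$ be the
non-archimedean absolute value on $\bar K$ which is trivial on $\sC$ and has
$|\lambda|_\infty=2$. An element with $|x|_\infty\le1$ has a {\em residue}
$\bar x\in\sC$, its constant term. We give $\bar K^n$ the maximum norm. The
{\em reduction} of a subspace of $\bar K^n$ consists of the residues of its
vectors of norm at most one. It is a subspace of $\sC^n$ of the same dimension.

Let $F$ be the space of solutions in $K^\sZ$ for which
$\phi_n:=\lambda^{-n/p}\psi_n$ is bounded. Let $S$ be the space of those for
which $\phi_n:=\lambda^{n/q}\psi_n$ is bounded. We call
$(\phi_0,\dots,\phi_{p-1})$ and $(\phi_0,\dots,\phi_{q-1})$ the {\em normal
coordinates} on $F$ and $S$. A {\em weighted shift} is the product of an
invertible diagonal matrix and the cyclic shift matrix.

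\begin{prop}\label{pinf}
$(a)$ One has $V\otimes K=F\oplus S$, with $\dim F=p$ and $\dim S=q$.\\
$(b)$ In normal coordinates, $M=\lambda^{1/p}m_F\oplus\lambda^{-1/q}m_S$, where
$m_F$ and $m_S$ are isometries whose residues are weighted shifts.\\
$(c)$ Let $E_F\subseteq F\otimes\bar K$ and $E_S\subseteq S\otimes\bar K$ be
subspaces whose reductions are invariant under some weighted shifts. If
$E:=E_F\oplus E_S$ has dimension $r$, then no $c^r_j$ vanishes on $\ext^rE$.\\
$(d)$ The matrix which converts normal into standard coordinates and its
inverse have norms bounded in terms of $p$ and $q$.
\end{prop}
\proof
For $\phi_n=\lambda^{-n/p}\psi_n$, the equation reads
\begin{equation}\label{eF}
a_p(\tau^n\omega)\phi_{n+p}-\phi_n
=-\sum_{s<p}a_s(\tau^n\omega)\lambda^{(s-p)/p}\phi_{n+s}.
\end{equation}
Work with bounded sequences over the complete field $K(\lambda^{1/p})$. Non-zero
complex numbers have absolute value one. So the operator on the left has a
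right inverse of norm one, obtained by solving forwards and backwards from zero
values at $0,\dots,p-1$. The operator on the right has norm less than one.
Hence every choice of $\phi_0,\dots,\phi_{p-1}$ gives exactly one bounded
solution, and $\sup_n|\phi_n|_\infty=\max_{0\le n<p}|\phi_n|_\infty$. If this
norm is at most one, then the residues satisfy
\begin{equation}\label{eres}
a_p(\tau^n\omega)\bar\phi_{n+p}=\bar\phi_n\qquad(n\in\sZ).
\end{equation}
Boundedness is a Galois invariant condition, so this space of solutions is
defined over $K$. The space $S$ is treated in the same way, with
$a_{-q}(\tau^n\omega)\bar\phi_{n-q}=\bar\phi_n$ in place of (\ref{eres}).

An element of $F\cap S$ tends to zero at both ends. At a site where
$|\psi_n|_\infty$ is maximal, the equation gives
$|\lambda\psi_n|_\infty\le|\psi_n|_\infty$. So $\psi=0$. This proves $(a)$ and
$(b)$.

For $(c)$, choose bases of $E_F$ and $E_S$ whose residues are bases of the
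reductions, and let $r_1:=\dim E_F$. In the Laplace expansion of $c^r_j$, the
term which assigns a set $I$ of $r_1$ sites to $E_F$ equals
\[
\pm\,\lambda^{\sum_{n\in I}n/p-\sum_{n\notin I}n/q}
\]
times two minors of the $\phi$'s, each of absolute value at most one. The
exponent is strictly largest when $I$ consists of the last $r_1$ sites. An
invariant subspace of a weighted shift on $\sC^p$ is spanned by vectors
$(\gamma_n\zeta^n)_{n\bmod p}$, with fixed numbers $\gamma_n\neq0$ and distinct
$p$th roots of unity $\zeta$. By (\ref{eres}), the residue of a minor on
consecutive sites is therefore a non-zero multiple of a Vandermonde
determinant. The same holds for $E_S$. So the term with the largest exponent
dominates, and $c^r_j\ne0$.

For $E=V\otimes\bar K$ this computation shows that the determinant of the
matrix in $(d)$ has an absolute value depending only on $p$ and $q$. Its entries
are bounded by the definition of $F$ and $S$. \qed

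Let $\Pi(\omega)\in\End(V\otimes K)$ be the projection onto $F$ along $S$. Then
$M(\omega)\Pi(\omega)=\Pi(\tau\omega)M(\omega)$.

\begin{prop}\label{pgr}
Let $W$ be an equivariant family of $k$-subspaces of a tensor space, over any
extension. Then $W\otimes K$ is invariant under $\Pi$.
\end{prop}
\proof
Passing to the top exterior power, we may assume that $W$ is a line. By
Proposition \ref{pinf} $(b)$, $M$ multiplies the norm (in normal coordinates)
on each eigenspace of $\Pi$ by a constant, and different eigenspaces have
different constants. Suppose that a generator of $W$ has non-zero components in
two given eigenspaces. The quotient of their norms is then a positive
measurable function $R$ on an invariant set, with $R\circ\tilde\tau=cR$ and
$c\ne1$. By Poincar\'e recurrence this set is null. \qed

\begin{prop}\label{pirr}
The only equivariant families of $k$-subspaces of $V$ over $\Omega$ are $0$ and
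$V$.
\end{prop}
\proof
By Proposition \ref{pgr}, $W\otimes K=W_F\oplus W_S$ with $W_F\subseteq F$ and
$W_S\subseteq S$. For $0\ne\psi\in F$ one has $\phi_n\in\lambda^{-n/p}K$. Hence
$|\phi_n|_\infty$ attains its maximum on exactly one class modulo $p$. Let
$I(\omega)\subseteq\sZ/p\sZ$ be the set of classes which arise from elements of
$W_F$. Then $I(\tau\omega)=I(\omega)-1$. Since $\tau^p$ is ergodic, $I$ is
constant, and so it is empty or all of $\sZ/p\sZ$. Vectors with different
classes are linearly independent. Thus $W_F$ is $0$ or $F$. Likewise, $W_S$ is
$0$ or $S$.

Suppose that $W\otimes K=F$. After clearing denominators we get a non-zero
solution in $F$ whose values are all polynomials. They tend to zero in
$|\cdot|_\infty$ as $n\to-\infty$, so they vanish for all small $n$. Then the
solution is zero, a contradiction. The case $W\otimes K=S$ is excluded in the
same way. \qed

\subsection{The group generated by the splitting}

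Let $\fh(\omega)$ be the smallest $k$-subspace of $\End V$ such that
$\fh\otimes K$ contains $\Pi$ and the identity. It is an equivariant family.

\begin{prop}\label{pH}
The space $\fh$ is the Lie algebra of a connected reductive $k$-subgroup $H$ of
$GL(V)$. Every equivariant family of $k$-subspaces of a tensor space, over any
extension, is invariant under $H$.
\end{prop}
\proof
Let $W$ be such a family. Its stabilizer in $\End V$ is a $k$-subspace whose
$K$-span contains $\Pi$ and the identity, by Proposition \ref{pgr}. So $W$ is
invariant under $\fh$. For $W=\fh$ this says that $\fh$ is a Lie algebra.

The idempotents in $\fh\otimes\bar K$ form a variety defined over $k$. Their
span is thus defined over $k$, and by minimality it is all of
$\fh\otimes\bar K$. Now (G1) provides $H$. The sum of all irreducible
$H$-submodules of $V$ is a non-zero equivariant family, so it equals $V$ by
Proposition \ref{pirr}. A connected group with a faithful semisimple
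representation is reductive. \qed

Let $k'\subset\bar k$ be the finite Galois extension of $k$ through which the
Galois group acts faithfully on the based root datum of $H(\omega)$. Since
$M(\omega)\in GL_d(k)$ conjugates $H(\omega)$ into $H(\tau\omega)$, this field
is invariant under $\tau$. A finite extension of $k$ is determined by its
branch points and one of countably many combinatorial data. Hence $k'$ does not
depend on $\omega$. Isotypic components of tensor spaces, taken over $\bar k$,
are defined over $k'$.

\subsection{Casoratians do not vanish}

\begin{prop}\label{pcas}
Let $\cU(\omega)\subseteq\ext^rV\otimes k'$ be an equivariant family over
$\Omega$ of absolutely irreducible $H$-modules whose highest weight vectors are
decomposable. Then no $c^r_j$ vanishes on $\cU$.
\end{prop}
\proof
Choose $K':=\sC((t))$, with $t$ a root of $1/\lambda$, so that $K'$ contains
$k'$, $\lambda^{1/p}$ and $\lambda^{1/q}$. Write the pair
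$\cD(\omega):=(\fh\otimes K',\,\cU\otimes K')$ in normal coordinates. It is a
point of a product of two Grassmannians over $K'$. Both members of the pair are
$H$-modules, so they are invariant under the maps which are scalar on $F$ and
on $S$. By Proposition \ref{pinf} $(b)$,
\[
\cD(\tau\omega)=(m_F\oplus m_S)(\omega)\,\cD(\omega).
\]
Let $\cI$ be the group of all elements of
$GL_p(\sC[[t]])\times GL_q(\sC[[t]])$ with diagonal residue. A product of $pq$
consecutive matrices $m_F\oplus m_S$ lies in $\cI$. So the $\cI$-orbit of
$\cD(\omega)$ is invariant under $\tau^{pq}$.

Modulo $t^N$, the group $\cI$ becomes a complex algebraic group $\cI_N$, and it
acts on the variety of jets of the Grassmannians. By (G6) and (A2), the
$\cI_N$-orbit of $\cD(\omega)$ modulo $t^N$ is constant. Hence, for almost every
$\omega$ and all $N$, the elements of $\cI_N$ which send $\cD(\tau\omega)$ to
$\cD(\omega)$ modulo $t^N$ form a non-empty coset $X_N$ of a closed subgroup.
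The images in $X_N$ of the $X_{N'}$ with $N'\ge N$ are decreasing cosets of
closed subgroups, so they stabilize. Consequently the inverse limit of the $X_N$
is not empty. We obtain $h\in\cI$ with $h\cD(\tau\omega)=\cD(\omega)$.

The map $g:=hM(\omega)$ normalizes $H(\omega)$ and preserves $\cU(\omega)$. By
(G3) it normalizes a Borel subgroup over $\bar K$. So it preserves the highest
weight line of $\cU$ for this subgroup. That line is $\ext^rE$ for some subspace
$E$ of $V\otimes\bar K$, and $gE=E$.

Now $g=\lambda^{1/p}g_F\oplus\lambda^{-1/q}g_S$, where $g_F$ and $g_S$ are
isometries whose residues are weighted shifts. The two blocks have no common
eigenvalue, so $E=E_F\oplus E_S$. The reductions of $E_F$ and $E_S$ are
invariant under the residues of $g_F$ and $g_S$. Proposition \ref{pinf} $(c)$
gives the assertion. \qed

\subsection{A module of multiplicity one}

The map $M(\omega)$ induces an isomorphism between the based root data of
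$H(\omega)$ and $H(\tau\omega)$. It preserves the weights of $V$ and commutes
with $\operatorname{Gal}(k'/k)$. Let $\fa$ be the real vector space of the {\em
invariant sections}, that is, of the measurable functions
$\eta(\omega)\in\ft(\omega)$ which $M(\omega)$ carries to $\eta(\tau\omega)$.
By ergodicity, evaluation identifies $\fa$ with a subspace $\fa(\omega)$ of
$\ft(\omega)$. The restrictions of the weights of $V$ form a multiset in
$\fa^*$ which does not depend on $\omega$.

The group $\operatorname{Gal}(k'/k)$ acts on $\fa$. The space $\fa$ contains
the half sum of the positive coroots. It also contains the dominant
representative $\pi$ of $\Pi$ and all its Galois conjugates $\sigma\pi$. Every
weight of $V$ takes the value $0$ or $1$ at $\sigma\pi$.

\begin{prop}\label{pmult}
All restrictions to $\fa$ of weights of $V$ have the same multiplicity $m$, and
$m$ divides $p$.
\end{prop}
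\proof
Let $\Gamma$ be the finite group of those automorphisms of the based root datum
of $H(\omega)$ which preserve the weights of $V$ and fix $\fa(\omega)$
pointwise. We claim that $\ft^\Gamma=\fa(\omega)$. Choose a basis of $\fa$, and
consider the structure formed by the based root datum, the weights and this
basis. Its isomorphism class is invariant under $\tau$, so it is that of a
fixed model. Two isomorphisms with the model differ by an element of $\Gamma$.
Hence each $\Gamma$-fixed vector of the model defines an invariant section,
which proves the claim.

Let $H'\subseteq H$ be the group in (G4). The weights of $V$ as an $H'$-module
are the restricted weights. We show that they are minuscule. For each simple
factor of $H$, some $\sigma\pi$ is positive on one of its simple roots.
Otherwise $\Pi$ would have no component in any Galois conjugate of this factor.
The sum of the centre and the remaining simple ideals of $\fh$ would then
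contradict the minimality of $\fh$.

Thus, for each irreducible component of the root system of $H'$, some
$\sigma\pi$ is positive on one of its simple roots. Let $\beta$ be the highest
root or the highest short root of the component. It involves all simple roots
of the component, so $\beta(\sigma\pi)$ is a positive integer. Since the weights
take only the values $0$ and $1$ at $\sigma\pi$, every $\beta$-string of weights
has at most two members. Therefore $|\langle w,\beta^\vee\rangle|\le1$ for all
restricted weights $w$. Every root is conjugate to such a $\beta$, and so the
restricted weights are minuscule.

The weights of one irreducible $H$-submodule of $V\otimes\bar k$ have
restrictions which are congruent modulo the root lattice of $H'$. By (G5) these
restrictions are conjugate under the Weyl group of $H'$. So they all have the
same multiplicity in $V$. For each $m$, let $V_m$ be the sum of the irreducible
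submodules for which this multiplicity is $m$. The family $V_m$ is equivariant.
It is defined over $k$, because the Galois group preserves $\fa$. By Proposition
\ref{pirr}, one of the $V_m$ is all of $V$. Finally, $p$ is the number of weights
with value $1$ at $\pi\in\fa$, counted with multiplicity. Hence $m$ divides $p$.
\qed

\begin{theo}\label{tU}
Let $\chi\in\fa$ be dominant. There is an equivariant family
$\cU\subseteq\ext^pV\otimes k'$ of absolutely irreducible $H$-modules with the
following properties.\\
$(a)$ The module $\cU$ occurs exactly once in $\ext^pV\otimes\bar k$.\\
$(b)$ The value at $\chi$ of its highest weight is the sum of the $p$ largest
values at $\chi$ of the weights of $V$.\\
$(c)$ The form $c_0$ does not vanish on $\cU$, and $e_0$ has a non-zero
component in $\cU$.
\end{theo}
\proof
Choose a strictly dominant $\eta\in\fa$ which separates the distinct restricted
weights. Take it so close to $\chi$ that $w(\chi)>w'(\chi)$ implies
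$w(\eta)>w'(\eta)$ for all weights $w,w'$. By Proposition \ref{pmult}, each value
$w(\eta)$ occurs exactly $m$ times, and $m$ divides $p$. So the $p$ largest
values are strictly larger than the other $q$.

Let $y$ be the sum of the corresponding $p$ weights. It is the unique weight of
$\ext^pV$ with maximal value at $\eta$, and it has multiplicity one. Its weight
vector is decomposable. It is a highest weight vector, since $\eta$ is strictly
dominant. Let $\cU$ be the module it generates, and let $\cU^c$ be the sum of
the other isotypic components. Both families are equivariant because $\eta$ is
invariant. This gives $(a)$ and $(b)$. Proposition \ref{pcas} shows that $c_0$
does not vanish on $\cU$.

The exterior product of the remaining weight spaces of $V$ is a lowest weight
vector in $\ext^qV$. It generates an equivariant family $\cU'$ of irreducible
modules, whose extreme weight vectors are again decomposable. Under the pairing
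$\ext^pV\times\ext^qV\to\ext^dV$, this lowest weight vector pairs only with the
weight $y$, which does not occur in $\cU^c$. Hence $\cU^c\wedge\cU'=0$. On the
other hand, the form $v\mapsto e_0\wedge v$ on $\ext^qV$ is a non-zero multiple
of $c^q_{-q}$. By Proposition \ref{pcas} it does not vanish on $\cU'$. Thus
$e_0\notin\cU^c$. \qed

\section{The limit theorems}\label{s4}

\subsection{Specialization and Lyapunov exponents}\label{ss41}

Let $X$ be the compact Riemann surface with function field $k'$. A subspace of
$(k')^n$ has a {\em fibre} at each point of $X$, which consists of the values of
its vectors that are regular there. For fixed $\omega$, the group $H(\omega)$
extends to a reductive group scheme over the complement of a finite subset of
$X$. By the choice of $k'$, its based root datum is constant there.

It follows that, for all but countably many $\lambda_0\in\sC$, the next three
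statements hold at each point of $X$ above $\lambda_0$, for $\omega$ and all its
translates.
\begin{itemize}
\item[(S1)] The fibre of $H$ is a connected reductive group with the same based
root datum and weights. The fibres of the isotypic components of $\ext^pV$ are
the isotypic components with the same highest weights.
\item[(S2)] The fibre of $\fh$ is the annihilator of the values at $\lambda_0$
of the $H$-invariant tensors with polynomial entries in the spaces
$(\End V)^{\otimes n}$.
\item[(S3)] Whenever the $k'$-span of finitely many $e_j$ contains an isotypic
component of $\ext^pV$, the span of their values at $\lambda_0$ contains its
fibre. The same holds for the $c_j$ and the dual of $\ext^pV$.
\end{itemize}
For (S2) we have used (G2), in which finitely many tensors suffice. By Fubini's
theorem, almost every $\lambda_0$ has these properties for almost every
$\omega$. In this subsection and the next we fix such a $\lambda_0$ and a point
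above it.

By the Oseledets theorem, $\sC^d$ splits into equivariant subspaces for the
cocycle $M(\cdot,\lambda_0)$, one for each distinct exponent $\chi_i$. Let
$\Theta(\omega)$ be the operator which acts on each of them as multiplication by
its exponent. On tensors, the eigenspaces of the derivation $\Theta$ are the
Oseledets spaces of the induced cocycle.

\begin{prop}\label{pTheta}
The operator $\Theta(\omega)$ belongs to the fibre of $\fh(\omega)$.
\end{prop}
\proof
Fix $n$ and $L$. Let $\cJ(\omega)$ be the complex vector space of the
$H$-invariant tensors in $(\End V)^{\otimes n}$ which have polynomial entries in
standard coordinates and norm at most $2^L$ in normal coordinates. These tensors
are annihilated by $\Pi$. On the kernel of $\Pi$ the powers of $\lambda$ in
Proposition \ref{pinf} $(b)$ cancel, so $M$ acts isometrically there. Since
$M^{\pm1}$ are polynomials, $M$ maps $\cJ(\omega)$ onto $\cJ(\tau\omega)$.

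By Proposition \ref{pinf} $(d)$, the degrees of the elements of $\cJ$ are bounded
uniformly in $\omega$. So $M$ defines a finite-dimensional complex cocycle on
$\cJ$. By (A1), this cocycle and its inverse are log-integrable with respect to
the Euclidean norm of the coefficients.

Filter $\cJ$ by the norm in normal coordinates. The filtration is finite and
equivariant. Taking leading coefficients embeds each successive quotient in a
tensor power of $\End(\sC^p\oplus\sC^q)$, with the cocycle induced by
$\bar m_F\oplus\bar m_S$. The image consists of sums of tensors with equally many
factors from $\sC^p$ and from its dual, and likewise for $\sC^q$.

By (\ref{eres}), the $p$th iterate of $\bar m_F$ is diagonal, with entries
$1/a_p(\tau^j\omega)$, $0\le j<p$. As $\tau^p$ is ergodic, all Lyapunov exponents
of $\bar m_F$ coincide. The same is true of $\bar m_S$. Hence all exponents vanish
on each quotient, and therefore on $\cJ$.

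So the value at $\lambda_0$ of an element of $\cJ$ grows subexponentially in both
directions of time. It is thus annihilated by $\Theta$. Since $n$ and $L$ are
arbitrary, (S2) completes the proof. \qed

By (S1), the dominant representative of $\Theta(\omega)$ is an element
$\chi(\omega)$ of $\ft(\omega)$. It is an invariant section, and the values of the
weights of $V$ at $\chi$ are $\chi_1,\dots,\chi_d$. Let $\cU$ be the family that
Theorem \ref{tU} associates with $\chi$.

From now on, $\cU(\omega)$ denotes its fibre in $\ext^p\sC^d$, and $R(\omega)$ is
the projection onto it along the other isotypic components. The symbols $M_n$,
$c_j$ and $e_j$ stand for their values at $\lambda_0$. We have
$R(\tau\omega)M(\omega)=M(\omega)R(\omega)$. By Theorem \ref{tU} $(b)$, $\Theta$
has the eigenvalue $\Lambda:=\Lambda(\lambda_0)$ on $\cU$. So $\cU$ contains
vectors of the largest possible growth rate $\Lambda$.

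\subsection{Asymptotics of the determinants}

\begin{prop}\label{pspan}
Let $\cE$ be a measurable subset of an extension $\tilde\Omega$, and put
$J(\tilde\omega):=\{j\in\sZ:\tilde\tau^j\tilde\omega\in\cE\}$. For almost every
$\tilde\omega\in\cE$, there are a finite set $J\subset J(\tilde\omega)$ and an
integer $C$ such that the vectors $Re_j$ with $j\in J$ span $\cU(\omega)$ and
\begin{equation}\label{espan}
\|R(\omega)v\|\le C\max_{j\in J}|c_j(\omega)(v)|
\qquad\mbox{for all }v\in\ext^p\sC^d .
\end{equation}
\end{prop}
\proof
We first argue over $k$. The span of the $e_j$ with $j\in J(\tilde\omega)$ is an
equivariant family. By Proposition \ref{pH} it is an $H$-module. If
$\tilde\omega\in\cE$, it contains $e_0$. By Theorem \ref{tU} $(a)$ and $(c)$, its
extension to $k'$ then contains $\cU$. In the same way, the span of the $c_j$
contains the component dual to $\cU$, which consists of the forms vanishing on
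$\cU^c$. Finitely many indices suffice in both cases. Now apply (S3). \qed

\begin{prop}\label{pgrow}
For almost every $\omega$, $\;\lim_n\frac1n\log\|M_nRe_0\|=\Lambda$.
\end{prop}
\proof
The vectors in $\cU(\omega)$ of growth rate less than $\Lambda$ form, together
with zero, an equivariant family of proper subspaces. Let $\cE\subseteq\Omega$ be
the set where $Re_0$ lies in this subspace. For $\omega\in\cE$, the subspace
contains all $Re_j$ with $j\in J(\omega)$. By Proposition \ref{pspan}, $\cE$ is a
null set. \qed

\begin{theo}\label{tdet}
For almost every $\lambda_0\in\sC$, the numbers
$u_n(\omega,\lambda_0):=\frac1n\log|\det(A_n(\omega)-\lambda_0)|$ have the
following properties.\\
$(a)$ For almost every $\omega$ and every $\varepsilon>0$, the set of all $n$ with
$|u_n-u(\lambda_0)|>\varepsilon$ has density zero.\\
$(b)$ If $\chi_p(\lambda_0)>\chi_{p+1}(\lambda_0)$, then $u_n\to u(\lambda_0)$ in
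probability.
\end{theo}
\proof
By Proposition \ref{pdet} and Birkhoff's theorem, it suffices to compare
$\frac1n\log|c_n(e_0)|$ with $\Lambda$. Since
$c_n(\omega)(e_0)=c_0(M_n(\omega)e_0)$, and $c_0$ is a fixed coordinate, the upper
limit is at most $\Lambda$ almost surely.

$(a)$ For each finite $J\subset\sZ$ and each integer $C$, let $B(J,C)$ be the set
of all $\omega$ which satisfy (\ref{espan}). The indicator functions of these sets
and of their translates define a factor map $\kappa$ from $\Omega$ to a compact
metric space $Y$ of $0$--$1$ sequences. Fix an $\omega$ for which $\kappa(\omega)$
is generic for $\kappa_*\sP$ and Proposition \ref{pgrow} holds. Suppose that the
set
\[
N:=\{n\ge1:|c_n(\omega)(e_0)|\le e^{n(\Lambda-\varepsilon)}\}
\]
has positive upper density.

Consider the empirical measures of the orbit of $(\kappa(\omega),1_N)$ in
$Y\times\{0,1\}^\sZ$, along a sequence of lengths that realizes this density. A
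weak limit point is invariant and has first marginal $\kappa_*\sP$. It gives
positive mass to $\{\xi_0=1\}$, where $\xi$ is the second component. Its
relatively independent product with $\sP$ over $Y$ makes
$\tilde\Omega:=\Omega\times\{0,1\}^\sZ$ an extension of $\Omega$.

Apply Proposition \ref{pspan} to $\cE:=\{\xi_0=1\}$. There are only countably
many pairs $(J,C)$, so for one of them the set
\[
\{(\omega',\xi):\ \omega'\in B(J,C),\ \xi_j=1\mbox{ for all }j\in J\}
\]
has positive measure. This set comes from an open and closed subset of
$Y\times\{0,1\}^\sZ$. Hence there are infinitely many $n$ with
$\tau^n\omega\in B(J,C)$ and $n+J\subset N$. For these $n$,
\[
\|M_nR(\omega)e_0\|=\|R(\tau^n\omega)M_ne_0\|
\le C\max_{j\in J}|c_{n+j}(\omega)(e_0)|\le C'e^{n(\Lambda-\varepsilon)},
\]
with $C'$ independent of $n$. This contradicts Proposition \ref{pgrow}.

$(b)$ Now $\Lambda$ is a simple exponent of $\ext^pM$. Let $v(\omega)$ be a unit
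vector in its Oseledets line, which lies in $\cU(\omega)$. Let $\cE$ be the set
where $c_0(v)=0$. On $\cE$ we have $c_j(v)=0$ for all $j\in J(\omega)$, while
$Rv=v$. By (\ref{espan}), $\cE$ is a null set.

By Proposition \ref{pgrow}, $e_0$ has a non-zero component along $v$. Thus
\[
M_ne_0=\gamma_n\bigl(v(\tau^n\omega)+r_n\bigr),\qquad
\tfrac1n\log|\gamma_n|\to\Lambda,\qquad r_n\to0
\]
almost surely. The random variables $|c_0(v(\tau^n\omega))|$ are positive and
have the same distribution. Hence $\frac1n\log|c_0(M_ne_0)|\to\Lambda$ in
probability. \qed

\subsection{The distribution of the eigenvalues}

\begin{theo}[Szeg\"o limit theorem for non-normal band operators]\label{tmain}
Let $A(\omega)$ be given by $(\ref{eA})$, assume {\rm(A1)} and {\rm(A2)}, and
define $u$ by $(\ref{eu})$. Then $\mu:=\frac1{2\pi}\Delta u$ is a compactly
supported probability measure.\\
$(a)$ For almost every $\omega$ there is a set $N(\omega)\subseteq\sN$ of density
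one such that, for every continuous function $g$ on $\sC$,
\begin{equation}\label{emain}
\lim_{n\to\infty,\;n\in N(\omega)}
\frac{g(\lambda_1(A_n(\omega)))+\dots+g(\lambda_n(A_n(\omega)))}{n}
=\int g\,d\mu .
\end{equation}
$(b)$ If $\chi_p(\lambda)>\chi_{p+1}(\lambda)$ for almost every $\lambda\in\sC$,
then $(\ref{emain})$ holds in probability as $n$ runs through all of $\sN$.
\end{theo}
\proof
All the measures $\mu(A_n(\omega))$ are supported in the closed disc of radius
$\sum_s\|a_s\|_\infty$ about the origin. Let $D$ be a larger open disc with the
same centre. The function $u_n(\omega,\cdot)$ is the logarithmic potential of
$\mu(A_n(\omega))$. So these functions are bounded in $L^2(D)$, uniformly in $n$
and $\omega$. The function $u$ is bounded on $D$ by (A1).

By Theorem \ref{tdet} $(a)$ and Fubini's theorem, for almost every $\omega$,
\[
\frac1L\sum_{n=1}^L\min\{1,|u_n(\omega,\lambda)-u(\lambda)|\}\to0
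\qquad\mbox{for almost every }\lambda .
\]
Dominated convergence and the $L^2$ bound give
\begin{equation}\label{eces}
\frac1L\sum_{n=1}^L\|u_n(\omega,\cdot)-u\|_{L^1(D)}\to0 .
\end{equation}
Thus $u_n\to u$ in $L^1(D)$ along a set of density one. Applying
$\frac1{2\pi}\Delta$ we get $\mu(A_n(\omega))\to\mu$ along this set, as
distributions on $D$. Since the supports lie in a fixed compact subset of $D$,
this is weak convergence of probability measures. As $D$ is arbitrary, $\mu$ has no
mass elsewhere. This proves $(a)$.

In case $(b)$, Theorem \ref{tdet} $(b)$ and the $L^2$ bound give $u_n\to u$ in
$L^1(\Omega\times D)$, and we conclude in the same way. \qed

\section{Special cases}\label{s5}

\subsection{Operators with almost periodic diagonals}

Let $A$ be a band operator with almost periodic diagonals, and let $\Omega$ be its
hull. Then (A2) says that the subgroup of $\sR/\sZ$ generated by the frequencies of
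the diagonals has no non-zero element of order dividing $pq$. This is automatic if
$p=q=1$, or if the hull is connected. Condition (A1) holds if the outer diagonals
are bounded away from zero. It also holds if they come from non-zero real analytic
functions on a torus.

Theorem \ref{tmain} describes almost every limit operator of $A$. It has the
following consequence for $A$ itself. Let $A_{i,n}$ be the section of $A$ on the
sites $i,\dots,i+n-1$.

\begin{coro}
Let $A$ be a band operator with almost periodic diagonals which satisfies
{\rm(A1)} and {\rm(A2)}. There is a set $N\subseteq\sN$ of density one such that,
for every continuous function $g$,
\[
\lim_{n\to\infty,\;n\in N}\ \lim_{L\to\infty}\ \frac1L\sum_{i=1}^L
\Bigl|\int g\,d\mu(A_{i,n})-\int g\,d\mu\Bigr|=0 .
\]
\end{coro}
\proof
The function $\omega\mapsto|\int g\,d\mu(A_n(\omega))-\int g\,d\mu|$ is continuous
on the hull. By unique ergodicity, the inner limit is its integral. Integrating
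(\ref{eces}) over $\Omega$ gives a set of density one along which $u_n\to u$ in
$L^1(\Omega\times D)$. Along this set the integrals tend to zero. \qed

Theorem \ref{tmain} applies equally to Sturmian and skew-shift diagonals, and to
every weakly mixing stationary process, as long as (A1) holds.

\subsection{The formula for the potential}

For constant diagonals, $\chi_i=\log|z_i|$. The set where $|z_p|=|z_{p+1}|$ is the
Schmidt--Spitzer set, which has area zero. So Theorem \ref{tmain} $(b)$ contains
Theorem \ref{tH}. In general, (\ref{eu}) can be written as
\[
u(\lambda)=\min_{t\in\sR}\Bigl(\int_\Omega\log|a_p|\,d\sP+pt
+\sum_{i=1}^d\max\{\chi_i(\lambda)-t,0\}\Bigr).
\]
For constant diagonals, Jensen's formula identifies the bracket with the logarithm
of the Szeg\"o constant of the symbol $\sum_sa_se^{st}z^s-\lambda$. For variable
diagonals, expressions of this form are logarithms of Fuglede--Kadison
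determinants; see Deninger \cite{Den}.

\subsection{The limits of the theorem}

Our first example shows that $N(\omega)$ cannot be replaced by $\sN$, even for
tridiagonal operators with analytic coefficients. The operator is the one behind
the Rogers--Ramanujan continued fraction, whose irregular behaviour on the unit
circle was exploited by Lubinsky \cite{Lub}.

\begin{example}\label{x1}
Let $(A(x)\psi)_n:=\psi_{n+1}+e^{2\pi i(x+n\theta)}\psi_{n-1}$ with
$x\in\sR/\sZ$. For irrational $\theta$, (A1) and (A2) hold. Since $|\det M|=1$, we
have $u=\chi_1\ge0$, so $\mu$ has no atoms.

Now let $\theta$ be a reduced fraction with denominator $Q\ge2$, and put
$w:=e^{2\pi ix}$. The trace of $M_Q$ is a linear combination of the monomials
$\lambda^{Q-2j}w^j$. It is invariant under $w\mapsto e^{2\pi i\theta}w$, so it
equals $\lambda^Q$. The polynomial $\det(\lambda-A_{n-1})$ is an off-diagonal entry
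of $M_n$, and $M_{2Q}=M_Q^2$. The Cayley--Hamilton theorem gives
\[
\det(\lambda-A_{2Q-1})=\lambda^Q\det(\lambda-A_{Q-1}).
\]
Hence, for all frequencies close enough to this fraction and for all $x$, at least
$Q$ eigenvalues of $A_{2Q-1}(x)$ lie within $1/Q$ of the origin. A residual set of
irrational $\theta$ is that close to infinitely many fractions. For these $\theta$
and every $x$, the sequence $\mu(A_n(x))$ has a partial limit with mass at least
$1/2$ at the origin. So it does not converge.
\end{example}

The second example shows that (A2) cannot be weakened to the ergodicity of $\tau$.

\begin{example}\label{x2}
Let $b>1$ and
$(A\psi)_n:=b^{(-1)^n}\psi_{n+2}+b^{-(-1)^n}\psi_{n-2}$, so that $\Omega$ has two
points. The even and the odd sites decouple. Each finite section is similar to that
of the same operator with $b=1$. The potential of the limiting distribution is
therefore $h(\lambda):=\log|z|$, where $z+1/z=\lambda$ and $|z|\ge1$. The four
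Lyapunov exponents are $(\pm h\pm\log b)/2$. Thus $u=\max\{h,\log b\}$, which
differs from $h$ inside an ellipse.
\end{example}

\end{document}
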